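\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\vc}{\mathrm{vc}}

\title{Computing the Span of Upward-Planar Graphs: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The span of a directed acyclic graph is the smallest $s$ such that the graph has an upward-planar drawing with integer y-coordinates in which no edge rises by more than~$s$. Angelini et al.\ (WG 2026) showed that computing it is fixed-parameter tractable in the vertex cover number~$k$.

We give a simpler proof, based on one local merging step and Euler's formula. It needs no normal form for drawings, no augmentation to $st$-graphs, no flows, and no general integer programming algorithm. It also gives an explicit running time, namely $2^{O(k\log k)}$ plus a linear term. In addition, we give short proofs of their results that testing for span two is NP-complete for directed trees and for biconnected single-source graphs.
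\end{abstract}

\section{Introduction}

Let $G$ be a directed acyclic graph (DAG). An \emph{upward-planar layered drawing} of $G$, here simply a \emph{drawing}, is a crossing-free drawing in which every vertex $v$ has an integer height $y(v)$ and every edge rises strictly from its tail to its head. An edge $(u,v)$ has \emph{span} $y(v)-y(u)$. We write $\spn(G)$ for the least $s$ such that all edges have span at most $s$ in some drawing, and set $\spn(G)=\infty$ if $G$ has no drawing. The problem $s$-\textsc{span upward planarity} asks whether $\spn(G)\le s$.

\paragraph{Motivations and related work.}
Angelini, Cornelsen, Da Lozzo, Frati, Kindermann, Rutter, and Zink~\cite{A} introduced this problem. The theorem they call their main result says that computing $\spn(G)$ is fixed-parameter tractable (FPT) in the vertex cover number $\vc(G)$. For undirected graphs, Bekos et al.~\cite{B} obtain such a result by bounding the span in terms of $\vc(G)$. No such bound exists for DAGs~\cite{A}, because two vertices can have arbitrarily many common neighbors that are sinks or sources of degree two. These neighbors are called \emph{ears}.

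The proof in \cite[Sect.~6.2]{A}, the only one we know of, has five steps. It classifies the ears of a drawing as clockwise or counterclockwise. It rearranges the drawing so that ears of the same kind become consecutive. It replaces each large family of ears by a gadget with six ears and two extra edges. It enumerates the embedded $st$-planar augmentations of the result and describes their drawings by network flows. Finally, it adds constraints to the flow problem and applies Lenstra's algorithm~\cite{L}.

We keep three ingredients of that proof: the treatment of the vertices that are not ears, the idea that a long auxiliary edge can reserve room for many ears, and the use of linear inequalities at the end. Klemz and Sieper~\cite{KS} had earlier reduced level-planar drawings with prescribed levels to a part of size $O(\vc(G))$, by selecting innermost, outermost, and bounding ears. Combining a few weighted representatives with an integer program is also a known scheme in graph drawing~\cite{HS,C}.

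\paragraph{Our Results.}
We show that $\spn(G)$ can be computed in time $2^{O(\vc(G)\log\vc(G))}$ plus a linear term (Theorem~\ref{thm:fpt}). We let an ear carry a pendant edge, its \emph{mast}, which stands for one more ear on each layer that it reaches. If a mast points into a bounded face enclosed by just two ears, then these ears can be merged. Once no merge is possible, Euler's formula shows that only $O(\vc(G))$ ears are left (Lemma~\ref{lem:merge}). This one argument replaces the first three steps above, and it applies to any drawing as it stands. We then guess the vertical order of the remaining vertices and compute their heights one binary digit at a time.

Independently of this, we reprove both NP-completeness results of \cite[Sect.~4]{A}, for biconnected single-source graphs (Theorem~\ref{thm:single}) and for directed trees (Theorem~\ref{thm:tree}), from one packing lemma.

\paragraph{Preliminaries.}
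Graphs are simple unless stated otherwise. The \emph{length} of a path is its number of edges, and \emph{layer}~$i$ is the line $y=i$. Every drawing can be straightened without changing the heights of its vertices~\cite{E}, so we may work with polygonal edges throughout. Given a DAG and a height for each vertex, one can test in linear time whether some drawing has these heights. This is \emph{level planarity testing}~\cite{JLM}.

\begin{observation}\label{obs:stretch}
Whether a map $y\colon V(G)\to\mathbb Z$ gives the heights of a drawing of $G$ depends only on the order, with ties, that $y$ induces on $V(G)$.
\end{observation}

\begin{proof}
Two maps that induce the same order differ by an increasing piecewise linear bijection $\varphi$ of $\mathbb R$. Apply $(x,y)\mapsto(x,\varphi(y))$ to the drawing.
\end{proof}

In particular, we can close up layers that contain no vertex. Hence an $n$-vertex DAG with span at most $s$ has a drawing with span at most $s$ on the layers $0,\dots,n-1$.

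\section{Parameterization by Vertex Cover}

Let $G$ be a connected planar DAG with $n$ vertices, let $M$ be a vertex cover of size $k\ge2$, and let $s$ be a positive integer. Two vertices outside $M$ are \emph{twins} if they have the same in-neighbors and the same out-neighbors. A vertex outside $M$ of degree two is an \emph{upper ear} if it is a sink and a \emph{lower ear} if it is a source. A \emph{class} is a maximal set of ears that are twins of each other. The vertices that are not ears form the \emph{core}.

As in~\cite{A}, we first make the core small. If a vertex outside $M$ has indegree and outdegree at most one, then its edges form a directed path. A twin can be drawn right next to it, on the same layer, by doubling this path. So we delete all its twins, which does not change $\spn(G)$.

After these deletions, \emph{there are at most $8k$ core vertices and at most $6k$ classes}. Indeed, let $X$ be the set of vertices outside $M$ of degree at least three. The edges between $X$ and $M$ form a planar bipartite graph, so $3|X|\le2(|X|+k)$, that is, $|X|\le2k$. At most $2k$ vertices outside $M$ have degree one. The neighborhoods of the degree-two vertices outside $M$ are the edges of a simple planar graph on $M$, so there are at most $3k$ of them. Each belongs to at most two classes and, since $G$ is acyclic, to at most one core vertex outside $M$.

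\subsection{Sketches}

A \emph{sketch} $H$ is obtained from $G$ as follows. Delete some ears, keeping at least one from each class. Then give some of the remaining ears $w$ a \emph{mast}. This is an edge between $w$ and a new vertex $w^*$, directed away from $w$ if $w$ is an upper ear and towards $w$ if it is a lower ear. For a vertex $v$ that has not been given a mast, put $v^*=v$.

In a drawing of $H$, an ear $w$ has \emph{weight} $|y(w^*)-y(w)|+1$. The drawing is \emph{valid} if
\begin{itemize}
\item[(V1)] $y(b^*)-y(a^*)\le s$ for every edge $(a,b)$ of $H$ that is not a mast, and
\item[(V2)] for every class $W$, the ears of $W$ that are present in $H$ have total weight at least $|W|$.
\end{itemize}
Thus (V1) bounds the span of each edge of $G$ in $H$, where an edge at an ear is measured up to the end of the mast.

\begin{lemma}\label{lem:split}
If some sketch has a valid drawing, then $\spn(G)\le s$.
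\end{lemma}

\begin{proof}
Let $w$ be an upper ear with a mast; lower ears are symmetric. Name its neighbors $u$ and $v$ so that $(u,w)$ enters $w$ to the left of $(v,w)$. Let $w=w_0,w_1,\dots,w_j=w^*$ be the points where the mast meets the layers, from bottom to top.

For $i=1,\dots,j$, turn $w_i$ into a twin of $w$ as follows. Draw $(u,w_i)$ closely along the left side of the rising curve formed by $(u,w_{i-1})$ and the piece of the mast from $w_{i-1}$ to $w_i$. Draw $(v,w_i)$ closely along the right side of the curve formed by $(v,w_{i-1})$ and the same piece. Then erase this piece. No edge is attached to an inner point of these curves on these sides, so no crossing arises.

This replaces $w$ by as many ears as its weight. Once all masts have been treated, every edge has span at most $s$ by (V1), and every class has at least its original size by (V2). Deleting the surplus ears leaves a drawing of $G$.
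\end{proof}

The converse holds even for small sketches.

\begin{lemma}\label{lem:merge}
If $\spn(G)\le s$, then some sketch with at most $48k$ ears has a valid drawing on the layers $0,\dots,n-1$.
\end{lemma}

\begin{proof}
The graph $G$ is itself a sketch with a valid drawing on these layers. Among all sketches with such a drawing, take one with the fewest ears, and fix its drawing. Erase the masts, and regard each ear together with its two edges as a single edge. This gives a connected loopless plane multigraph $D$ whose vertices are the $N\le 8k$ core vertices.

For an upper ear $w$, let $f(w)$ be the face of $D$ that contains the points immediately above~$w^*$. For a lower ear, use the points immediately below $w^*$. In both cases $w$ lies on the boundary of~$f(w)$.

We claim that \emph{$f(w)$ is never a bounded face of length two}. Suppose that it is, say for an upper ear $w$ with neighbors $u$ and $v$. Then $f(w)$ is enclosed by the path $uwv$ and a second edge $e$ of $D$ between $u$ and $v$. Move vertically upward from $w^*$ until reaching the boundary of $f(w)$, at a point $p$. This point is higher than the whole path $uwv$. So it lies on $e$, and $e$ rises above both of its ends. Hence $e$ is neither an edge of $G$ nor a path through a lower ear. It is therefore the path $uzv$ through a twin $z$ of $w$, and
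\[
 y(z)\ge y(p)>y(w^*).
\]
In particular, $z$ is the highest point on the boundary of $f(w)$, so its mast, if any, does not enter~$f(w)$. Thus the segment from $w^*$ to $p$ crosses nothing.

Now delete $z$ and its edges, and give $w$ a new mast along the following rising curve. Follow the old mast to $w^*$, then the segment to $p$, then the former edge from $p$ to $z$, and then the former mast of $z$ to $z^*$. Some of these pieces may be single points. Condition (V1) holds for the edges at $w$, because it held for those at $z$. Condition (V2) holds because $y(z)\ge y(w^*)+1$, so that the new weight of $w$ is
\[
 y(z^*)-y(w)+1\ \ge\ \bigl(y(w^*)-y(w)+1\bigr)+\bigl(y(z^*)-y(z)+1\bigr).
\]
We have found a valid drawing of a sketch with fewer ears. This contradiction proves the claim.

It remains to count. Every face $f$ of $D$ has length $|f|\ge2$ and equals $f(w)$ for at most $|f|$ ears~$w$. Euler's formula gives $\sum_f(|f|-2)=2N-4$. By the claim, the only face of length two that can occur as $f(w)$ is the outer face. So the number of ears is at most
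\[
 2+\sum_{|f|\ge3}|f|\ \le\ 2+3\sum_f(|f|-2)\ =\ 6N-10\ \le\ 48k.\qedhere
\]
\end{proof}

\subsection{Finding the Heights}

We will need to solve small systems of linear inequalities over the integers. Their coefficients are so small that the classical digit-by-digit method suffices; see Boudet and Comon~\cite{BC}. We include its proof.

\begin{lemma}\label{lem:digits}
Let $C$ be an integer matrix whose number of rows, number of columns, and sum of absolute values of entries are all at most $\alpha$. Let $d$ be an integer vector. With $2^{O(\alpha)}L$ arithmetic operations one can decide whether $Cx\ge d$ has an integer solution with all entries in $[0,2^L)$.
\end{lemma}

\begin{proof}
Write $x=2x'+r$ with a $0/1$-vector $r$. Then $Cx\ge d$ is equivalent to $Cx'\ge\lceil(d-Cr)/2\rceil$, where rounding is entrywise. So put $S_0=\{d\}$, and let $S_{j+1}$ consist of the vectors $\lceil(c-Cr)/2\rceil$ for all $c\in S_j$ and all $0/1$-vectors $r$. After $L$ halvings the unknown vector must be zero. Hence a solution exists if and only if some $c\in S_L$ satisfies $c\le0$.

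By induction, every member of $S_j$ has the form $\lceil(d-Cx)/2^j\rceil$ for some $x$ with entries in $[0,2^j)$. Its $i$-th entry can thus take at most $\alpha_i+1$ values, where $\alpha_i$ is the sum of the absolute values in row $i$. So $|S_j|\le\prod_i(\alpha_i+1)\le2^\alpha$, and each of the $L$ rounds takes $2^{O(\alpha)}$ operations.
\end{proof}

The three lemmas combine into the algorithm.

\begin{theorem}\label{thm:fpt}
The span of a DAG $G=(V,E)$ can be computed in $2^{O(\vc(G)\log\vc(G))}+O(|V|+|E|)$ time. In particular, the problem is FPT in the vertex cover number.
\end{theorem}

\begin{proof}
Components can be drawn side by side, and at most $\vc(G)$ of them contain an edge. So assume that $G$ is connected and has an edge. If $G$ is not planar, its span is $\infty$. Otherwise, let $M$ be the vertex set of a maximal matching, so that $2\le k\le2\vc(G)$. Group the vertices of degree at most two into twins by radix sort, and make the core small as described above. All this takes linear time.

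Fix $s$. By Lemmas~\ref{lem:split} and~\ref{lem:merge}, it suffices to search for a valid drawing of a sketch with at most $48k$ ears, and we may restrict the heights to $[0,2^L)$ with $L=\lceil\log_2n\rceil$. Up to renaming twins, a sketch is determined by the numbers of ears with and without a mast in each class. So there are $k^{O(k)}$ such sketches, and each has $O(k)$ vertices and edges.

For each sketch $H$, enumerate the $k^{O(k)}$ surjections $\lambda\colon V(H)\to\{1,\dots,h\}$, for all $h\le|V(H)|$, and keep those that pass the level planarity test. By Observation~\ref{obs:stretch}, the heights of the drawings of $H$ are exactly the maps
\[
 y(v)=x_{\lambda(v)},\qquad\text{where $\lambda$ was kept and $x_1<\dots<x_h$ are integers.}
\]
The weight of an ear $w$ is $y(w^*)-y(w)+1$ if $w$ is upper and $y(w)-y(w^*)+1$ if $w$ is lower. Hence (V1), (V2), and $x_{i+1}-x_i\ge1$ are linear inequalities in $x_1,\dots,x_h$. Each edge, each ear, and each index $i$ contributes at most two coefficients $\pm1$. So Lemma~\ref{lem:digits} applies with $\alpha=O(k)$.

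We can thus decide whether $\spn(G)\le s$ in $k^{O(k)}\log n$ time. A finite span is less than $n$, so binary search finds $\spn(G)$ in $k^{O(k)}\log^2n$ time. By $ab\le a^2+b^2$, this is at most $k^{O(k)}+O(n)$.
\end{proof}

\section{NP-Hardness}

The problem $2$-\textsc{span upward planarity} is in NP, since we can guess the heights and test level planarity. For hardness we reduce from bin packing, which is NP-complete even if all numbers are written in unary~\cite{GJ}. An instance consists of a multiset $A$ of positive integers and some bins of capacity $B$. After adding a bin and an item of size $B$ if necessary, the number of bins is even, say~$2m$. Put $q=m(2B+2)$.

As in~\cite{A}, we encode numbers by paths that have to fit between nested separators. The reduction for trees in~\cite{A} forces all nested paths to pass the root on the same side, and then locates the separators by an induction over two coupled nestings. We allow both sides and fix the height of each separator directly.

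An \emph{arch} consists of an \emph{inner} and an \emph{outer} directed path that end at a common \emph{apex}, together with a directed path that starts at the apex, again called the \emph{mast}. The three paths are otherwise disjoint. We use the following arches.
\begin{itemize}
\item For each of the even numbers $h=q+i(2B+2)$ with $0\le i\le m$, there are two \emph{separators} with \emph{target} $h$. Their masts consist of the apex alone.
\item For each $a\in A$, there is a \emph{number arch}, whose mast has $2a$ vertices.
\end{itemize}
A \emph{schedule} gives each arch a side, left or right, and an integer $t\in[q,2q]$, which for a separator must be its target. An arch whose mast has $\mu$ vertices \emph{occupies} the integers $t,\dots,t+\mu-1$. No integer may be occupied by two arches on the same side.

\begin{lemma}\label{lem:schedule}
A schedule exists if and only if $A$ fits into the $2m$ bins. In every schedule, the number arches have $q<t<2q$.
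\end{lemma}

\begin{proof}
Two separators with the same target must get opposite sides. So every target is occupied on both sides, which leaves $2m$ gaps of $2B+1$ consecutive integers each. A number arch starts in $[q,2q]$ and avoids the targets, so it lies within one gap. A set of number arches fits into a gap if and only if $\sum2a\le2B+1$, that is, $\sum a\le B$.
\end{proof}

A schedule yields the following \emph{nested layout}. Put each apex on layer $t$ and give the mast edges span one. Sort the arches on the right side by $t$, and let $c$ exceed their number. Draw the $j$-th arch with its mast on the line $x=c$, its inner path on $x=c-j$, and its outer path on $x=c+j$. Both paths turn towards the apex at height $t-\frac12$, which is above the masts of all earlier arches. Draw the left side symmetrically. Paths that share their first vertex, placed on $x=0$, fan out from it within half a unit of height.

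\begin{theorem}\label{thm:single}
$2$-\textsc{span upward planarity} is NP-complete for biconnected single-source graphs.
\end{theorem}

\begin{proof}
Take an edge $(u,v)$. Let all outer paths start at $u$ and all inner paths at $v$. Their lengths are $h$ and $h/2-1$, respectively, for a separator with target $h$, and $q$ and $q-1$ for a number arch. For each number arch, add a path of length $q+2a-1$ from $u$ to the end of its mast. The graph has polynomial size, and $u$ is its only source. It is biconnected, since it grows from $(u,v)$ by attaching paths between distinct vertices.

\emph{From a schedule to a drawing.} Use the nested layout with $y(u)=0$ and $y(v)=2$. Both paths of a separator reach its target with spans at most two. Both paths of a number arch can reach any $t$ with $q<t<2q$ by mixing spans one and two. Draw each added path just outside the outer path and the mast of its arch, on the same layers. (If spans are ignored and the apexes are placed far apart, this layout shows that the graph is always upward-planar.)

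\emph{From a drawing to a schedule.} Take a drawing with span at most two and $y(u)=0$. Let $t$ be the height of the apex of an arch. A separator has $h\le t\le y(v)+2(h/2-1)\le h$, and a number arch has $q\le t\le2q$.

The inner and outer path of an arch form a cycle with $(u,v)$, and the apex is the highest point of this cycle. Assign the arch to the side of $(u,v)$ on which the interior of the cycle lies. Two such cycles share only $(u,v)$. So if they get the same side, one of them encloses the apex, and hence the mast, of the other. This mast then lies entirely below the enclosing apex. Thus we have a schedule, and Lemma~\ref{lem:schedule} completes the proof.
\end{proof}

In a tree, the outer paths cannot be anchored at a common vertex. Instead, we keep them above a floor. To this end we trap the middle one of three copies, a device that \cite[Sect.~2]{A} uses for a lower bound on the span.

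\begin{theorem}\label{thm:tree}
$2$-\textsc{span upward planarity} is NP-complete for directed trees.
\end{theorem}

\begin{proof}
Take a directed path of length $4q$, the \emph{trunk}. Let $b$ be its first vertex and $r$ its vertex at distance $q$ from $b$. Let all inner paths start at $r$, and let each outer path start at a new leaf. The inner and outer paths have lengths $h/2$ and $h+2q-1$, respectively, for a separator with target $h$, and $q$ and $2q$ for a number arch. Our tree consists of three copies of this tree, glued at $b$. It has polynomial size.

\emph{From a schedule to a drawing.} Draw the trunk on $x=0$ with $y(b)=-2q$ and $y(r)=0$, and add the nested layout. Each inner path can reach its layer $t$ with spans one and two. Give all edges of the outer paths span one, so that they start on layer $-2q+1$ or higher. Place three copies of this drawing side by side, and bend their trunks together at $b$, below layer $-2q+1$.

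\emph{From a drawing to a schedule.} Take a drawing with span at most two. Consider the copy whose trunk leaves $b$ between the other two, and put its vertex $r$ on layer $0$. Then $y(b)\ge-2q$, so the other two trunks rise from $b$ to height at least $2q$. Inner paths have length at most $q$, so every apex of the middle copy has height $t\le2q$. The inner and outer paths of this copy therefore cannot pass over the other two trunks. They stay between these trunks, and hence strictly above~$b$.

For a separator, the outer path now gives $t\ge(-2q+1)+(h+2q-1)=h$, and the inner path gives $t\le h$. For a number arch, the inner path gives $q\le t\le2q$.

Every outer path has length at least $t$, so it meets layer $0$ in a point, its \emph{foot}. Assign the arch to the side of $r$ on which its foot lies. The inner path, the outer path above the foot, and the horizontal segment from the foot to $r$ form a simple closed curve whose highest point is the apex. Of two arches on the same side, one has its foot on the segment of the other. From this foot, its outer path and then its mast rise inside the closed curve of the other arch. So this mast lies entirely below the other apex. Thus we have a schedule, and Lemma~\ref{lem:schedule} completes the proof.
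\end{proof}

\section{Conclusion}

A single merging step reduces any drawing to a sketch of size $O(\vc(G))$, and this is all the geometry that the FPT algorithm needs. The factor $\log\vc(G)$ in the exponent comes from enumerating sketches and their vertical orders. Can it be removed? The question of~\cite{A} whether the span is FPT in the treedepth alone is not settled by our argument. A first step would be to extend the merging step from ears to larger components with two attachments.

\end{document}
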